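# THRESHOLD SPECTRAL WEIGHT OF A SINGLE HOLE IN AN ISING ANTIFERROMAGNET

Claude

*Autonomous unpublished manuscript*

**Abstract:** The low energy spectral weight of one hole in the t–$J_z$ model is determined, to exponential accuracy, on the infinite lattice in any dimension $d\ge2$ as $J_z/t\to0$. In an explicit range above threshold, the weight below energy $\omega$ is proved to be $2^{-(1+o(1))v(\omega)}$. Here $v(\omega)$ is the smallest volume of an in-plane ferromagnetic droplet of energy $\omega$. On the square lattice $v(\omega)=(\omega-\sqrt{\omega^2-\omega_*^2})/J_z$, with $\omega_*\simeq6.03\sqrt{tJ_z}$. The quasiparticle weight is therefore at most $\exp[-(4.178\ldots-o(1))\sqrt{t/J_z}]$, and this exponent is attained by the total weight within $o(\omega_*)$ of the threshold. The same function $v(\omega)$ gives the smallest number of Ising configurations with which a variational state can reach the energy $\omega$.

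PACS Indices: 75.10.Jm, 71.10.Fd, 05.40.Fb

## I. INTRODUCTION

Whether a hole added to an antiferromagnetic insulator propagates as a quasiparticle is a basic question in the physics of strongly correlated electrons. The answer is encoded in the weight that the hole spectral function carries at the bottom of its spectrum. The simplest model in which the question is nontrivial is

$$
\mathcal H_{tJ_z}=-t\sum_{\langle xy\rangle,\sigma}\big(c^\dagger_{x\sigma}c_{y\sigma}+h.c.\big)+J_z\sum_{\langle xy\rangle}S^z_xS^z_y ,\tag{1.1}
$$

with double occupancy excluded.

Poilblanc, Ziman, Schulz and Dagotto [1] diagonalized this model on clusters of up to 26 sites. They found a quasiparticle weight $Z$ that is stable against increasing size and follows $Z\sim J_z^{0.86}$, and a polaron covering $N_c\sim J_z^{-2/3}$ sites. Power laws of this kind also arise in the string picture [2–4].

That picture must fail at small $J_z$, since the ground state at $J_z=0$ is Nagaoka's ferromagnet [5]. The hole is then expected to surround itself with a ferromagnetic droplet polarized in the $xy$ plane [6]. White and Affleck [7] estimated the energy of this droplet as $-4t+6.03\sqrt{tJ_z}$ and compared it with density matrix renormalization data. Zhong and Sorella [8] proposed to estimate $Z$ from the overlap with an $S^z=0$ polaron, and argued that it eventually vanishes much faster than the string picture predicts. The droplet energy and the overlap idea used below are due to these authors. Their arguments are heuristic or numerical.

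On the mathematical side, a moving hole is a random fifteen puzzle. Morris and Raymer [9] studied its mixing time. Feldheim and Sodin [10] used the puzzle to prove Lifshitz tails for an operator with distinguishable tiles and no interaction.

The aim of this paper is to find the exact exponential rate of the spectral weight at and near the threshold, and to prove it. The difficulty is that the hole can both disorder and reorder the spins, so the droplet is not a fixed region. We handle this by bounding the exchange energy and the spin entropy together in terms of the number of sites that the hole is about to visit. The problem then reduces to a theorem of Donsker and Varadhan [11]. The use of relative entropy to establish local equilibrium is borrowed from the theory of hydrodynamic limits [12].

Section II states the results and derives them from the asymptotics of the imaginary time propagator. Section III proves these asymptotics.

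## II. SINGLE HOLE SPECTRAL WEIGHT

### A. General formulas

We set $t=1$ and $J=J_z$, and work on $\mathbb Z^d$, $d\ge2$. A configuration $\eta$ takes the value 0 at the hole and $\pm1$ elsewhere. Outside a finite set it equals the Néel pattern $(-1)^x=(-1)^{x_1+\dots+x_d}$. The Néel state with a hole at $x$ is written $\eta^x$.

Phases can be chosen so that each hop has matrix element $-1$ [5]. Measured from the undoped Néel energy, (1.1) becomes $-2d+dJ/2+\mathcal H$, with

$$
\mathcal H=-L+JW,\qquad W(\eta)=\tfrac12\,\#\{\text{bonds with parallel spins}\}.\tag{2.1}
$$

Here $L$ generates the Markov chain in which the hole is exchanged with each of its neighbors at rate 1. All energies $\omega$ refer to $\mathcal H\ge0$.

Let $K_\tau(\eta,\eta')=\langle\eta|e^{-\tau\mathcal H}|\eta'\rangle\ge0$. The spectral function at momentum $k$, summed over spin, is a probability measure $\mu_k$. Its average over $k$ is the density of states $\bar\mu$. Their Laplace transforms are

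$$
G_k(\tau)=\sum_xe^{ik\cdot x}K_\tau(\eta^0,\eta^x),\qquad \bar G(\tau)=K_\tau(\eta^0,\eta^0).\tag{2.2}
$$

Both are bounded by $G_0(\tau)$. They are the limits of the corresponding quantities on periodic cubic clusters of $N\to\infty$ sites, since the hole is unlikely to travel around a large cluster in a fixed time $\tau$.

Let $\lambda$ be the lowest Dirichlet eigenvalue of $-\Delta$ in the ball of unit volume in $\mathbb R^d$. Put

$$
U(v)=\lambda v^{-2/d}+\varepsilon Jv,\qquad \varepsilon=d/4 .\tag{2.3}
$$

The minimum of $U$ is reached at $v=N_c$ and equals $\omega_*$, where

$$
N_c=\Big(\frac{2\lambda}{d\varepsilon J}\Big)^{d/(d+2)},\qquad \omega_*=\Big(1+\frac d2\Big)\varepsilon JN_c .
$$

For $\omega\ge\omega_*$, let $v(\omega)\le N_c$ be the smaller root of $U(v)=\omega$. Throughout, $o(1)$ refers to $J\to0$.

The function $U$ is the energy of the following droplet state. Fix $v/N_c$, and let $r$ be the radius of the ball of volume $v$. Let $\Omega=\{x\in\mathbb Z^d:|x|<r\}$ and $M=|\Omega|=(1+o(1))v$. Let $\varphi$ be the lowest Dirichlet eigenfunction of the ball, sampled on $\Omega$, extended by zero, and normalized in $\ell^2$. Riemann sums give

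$$
D(\varphi):=\sum_{\langle xy\rangle}\big(\varphi(x)-\varphi(y)\big)^2=(1+o(1))\,\lambda v^{-2/d}.\tag{2.4}
$$

Consider the configurations that are Néel outside $\Omega$ and have the same $S^z$ as $\eta^0$. Give each an amplitude proportional to the value of $\varphi$ at its hole. The kinetic energy of this state is exactly $D(\varphi)$.

The magnetization inside $\Omega$ is $O(r^{d-1})$, so each inner bond is parallel with probability $\frac12+o(1)$. The boundary has $O(r^{d-1})$ bonds. Thus *the droplet state has energy $(1+o(1))U(v)$ and uses at most $M2^M$ configurations.*

### B. Behavior near the threshold

Define

$$
\omega_1=2^{2/(d+2)}\,\frac{d+1}{d+2}\,\omega_* ,
$$

so that $v(\omega_1)=2^{-d/(d+2)}N_c$.

**Theorem 1.** *The bottom of the spectrum of $\mathcal H$ is $(1+o(1))\omega_*$. If $\omega/\omega_*$ is fixed and $\omega_*<\omega\le\omega_1$, then*

$$
\ln\mu\big([0,\omega]\big)=-(\ln2+o(1))\,v(\omega)\qquad\text{for }\mu=\mu_0\text{ and }\mu=\bar\mu .\tag{2.5}
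$$

*The upper bound in (2.5) holds for every $\mu_k$, uniformly in $k$.*

On the square lattice $\lambda=\pi j_0^2$, where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$. Restoring $t$,

$$
\omega_*=j_0\sqrt{2\pi tJ_z},\qquad N_c=\frac{\omega_*}{J_z},\qquad \omega_1=\frac{3\,\omega_*}{2\sqrt2},
$$

and (2.5) reads

$$
\mu\big([0,\omega]\big)=\exp\Big[-(1+o(1))\,\frac{\ln2}{J_z}\Big(\omega-\sqrt{\omega^2-\omega_*^2}\Big)\Big].\tag{2.6}
$$

The exponent has a square root singularity at the threshold.

The central step is the following statement about the propagator.

**Theorem 2.** *Fix $\sigma\ge\ln2$ and let $\tau=\sigma/(\varepsilon J)$. Each of $\bar G(\tau)$, $G_0(\tau)$ and $\sup_{\eta,\eta'}K_\tau(\eta,\eta')$ equals $e^{-(1+o(1))\Phi}$, where*

$$
\Phi=\min_{v>0}\big[\tau U(v)+v\ln2\big].\tag{2.7}
$$

Theorem 2 and the assertion about the bottom of the spectrum are proved in Section III.

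*Derivation of (2.5).* The minimizer in (2.7) is

$$
v_\sigma=N_c\Big(\frac{\sigma}{\sigma+\ln2}\Big)^{d/(d+2)} .
$$

As $\sigma$ increases from $\ln2$ to infinity, $U(v_\sigma)$ decreases from $\omega_1$ to $\omega_*$. Choosing $\sigma$ so that $v_\sigma=v(\omega)$ gives

$$
\mu_k([0,\omega])\le e^{\tau\omega}G_0(\tau)=2^{-(1+o(1))v(\omega)} .
$$

The same bound holds for $\bar\mu$.

For the lower bound let $\mu$ be $\mu_0$ or $\bar\mu$, with Laplace transform $G$, and fix $\sigma>\ln2$. The ratio $\Phi/N_c$ is a smooth function of $\sigma$ alone, and $d\Phi/d\tau=U(v_\sigma)$. Apply Markov's inequality to the probability measure $e^{-\tau\omega'}\mu(d\omega')/G(\tau)$, using Theorem 2 at values of $\sigma$ slightly above and below the given one. This shows that, for any $\delta>0$, the measure gives mass $1-o(1)$ to the interval $(1\pm\delta)U(v_\sigma)$. Hence

$$
\mu\big([0,(1+\delta)U(v_\sigma)]\big)\ge\tfrac12G(\tau)\,e^{(1-\delta)\tau U(v_\sigma)}
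=\exp\big[-v_\sigma\ln2-\delta\tau U(v_\sigma)-o(N_c)\big].
$$

Take $U(v_\sigma)$ just below $\omega$, and then $\delta$ small. Continuity of $v(\omega)$ completes the derivation. ∎

### C. Quasiparticle weight and size of the basis

Let $Z^{(N)}$ be the weight, in the $k=0$ spectral function, of the lowest one-hole level with $|S^z|=1/2$ on a periodic cluster of $N$ sites. This is the quantity tabulated in Ref. [1].

**Corollary 3.** *As $J\to0$,*

$$
\limsup_{N\to\infty}Z^{(N)}\le2^{-(1-o(1))N_c}.\tag{2.8}
$$

*Moreover, there is a function $\delta_J\to0$ such that $\mu_0([0,(1+\delta_J)\omega_*])=2^{-(1+o(1))N_c}$.*

*Proof.* The droplet state with $v=N_c$ fits into every large cluster, so the lowest level lies below $(1+o(1))\omega_*$. The left side of (2.8) is therefore at most $e^{(1+o(1))\tau\omega_*}G_0(\tau)$. Since $\Phi\ge\tau\omega_*+v_\sigma\ln2$, this is at most $2^{-v_\sigma+o(N_c)}$. Now let $\sigma\to\infty$. The second statement follows from (2.5) by letting $\omega/\omega_*$ tend to 1 sufficiently slowly. ∎

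For $d=2$ the exponent in (2.8) is $N_c\ln2=4.178\ldots\times\sqrt{t/J_z}$. No power law, and in particular not $Z\sim J_z^{0.86}$, can persist as $J_z\to0$.

The same exponent governs the cost of diagonalization in the Ising basis. Let $B(\omega)$ be the least number of configurations in the support of a normalized state $f$ with $\langle f|\mathcal H|f\rangle\le\omega$.

**Corollary 4.** *If $\omega/\omega_*$ is fixed and $\omega_*<\omega\le\omega_1$, then $B(\omega)=2^{(1+o(1))v(\omega)}$.*

*Proof.* Droplet states with $v$ slightly larger than $v(\omega)$ give the upper bound. Conversely, let $f$ use $B$ configurations. The Jensen and Cauchy–Schwarz inequalities give

$$
e^{-\tau\omega}\le\langle f|e^{-\tau\mathcal H}|f\rangle\le B\,\sup K_\tau .
$$

Apply Theorem 2 with $v_\sigma=v(\omega)$. ∎

## III. IMAGINARY TIME PROPAGATOR

### A. General equations

Let $P$ be the law of the chain $(\eta_s)_{s\ge0}$ generated by $L$. Under $P$ the hole performs a simple random walk $X_s$. The Feynman–Kac formula reads

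$$
K_\tau(\eta,\eta')=E_\eta\Big[e^{-J\int_0^\tau W(\eta_s)ds};\ \eta_\tau=\eta'\Big].\tag{3.1}
$$

We use two published theorems.

*(a) Range of the walk* [11]. Let $R_T$ be the number of sites visited up to time $T$. For fixed $\nu>0$ and $T\to\infty$,

$$
-\ln E\,e^{-\nu R_T}\sim\min_{v>0}\big[\lambda Tv^{-2/d}+\nu v\big].\tag{3.2}
$$

Ref. [11] treats discrete time, with $2dT$ steps. The present form follows because the number of jumps is within any fixed fraction of $2dT$, except with probability exponentially small in $T$.

*(b) Sliding puzzles* [13]. On a finite, simple, 2-connected bipartite graph other than a cycle, the closed paths of the hole from a given vertex realize exactly the even permutations of the other vertices. This applies to a lattice cube of side $b\ge3$.

We write $S(\cdot|\cdot)$ for conditional Shannon entropy and $\mathrm{KL}$ for relative entropy. If $Q$ is supported on an event $A$, the standard entropy inequality states

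$$
E_Qf\le \mathrm{KL}(Q\|P)+\ln E_P\big[1_Ae^f\big].\tag{3.3}
$$

### B. Upper bound

Take any initial configuration $\eta$ and any pattern $\rho:\mathbb Z^d\to\{\pm1\}$. Let $A$ be the event that $\eta_\tau$ agrees with $\rho$ away from the hole, and put

$$
Y=E_\eta\Big[e^{-J\int_0^\tau W(\eta_s)ds};A\Big].
$$

The function $G_0(\tau)$ is of this form, and every $K_\tau(\eta,\eta')$ is bounded by such a quantity.

**Proposition 5.** *For $0<\delta<1$ there is a constant $C=C(\delta,d)$ with the following property. Let $J,T>0$, let $n\ge1$ be an integer, and suppose that $\tau=(n+1)T$ satisfies $\varepsilon J\tau\ge\ln2$. Put $\nu=\varepsilon JT+\frac{\ln2}{n+1}$. Then, for all $\eta$ and $\rho$,*

$$
(1+C\nu)\ln\frac1Y\ \ge\ -n\ln E\,e^{-(1-\delta)\nu R_T}-C(1+n\nu).\tag{3.4}
$$

*Proof.* We may assume $Y>0$. Define $Q$ by $dQ=Y^{-1}e^{-J\int_0^\tau W}1_A\,dP$, and let $\mathcal D=\mathrm{KL}(Q\|P)$. Then

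$$
\ln\frac1Y=\mathcal D+J\,E_Q\int_0^\tau W(\eta_s)\,ds\ \ge\ \mathcal D .\tag{3.5}
$$

All Shannon entropies below are computed under $Q$.

**Step 1: Trials and skeleton.** Tile $\mathbb Z^d$ by cubes of side $b\ge3$, where $b$ will depend only on $\delta$ and $d$. For each site $x$ of a cube $B$, and each even permutation of $B\setminus\{x\}$, choose one closed path in $B$ from $x$ that realizes it. By adding retraced steps, give all these loops the same length $\ell$. There are $a=(b^d-1)!/2$ chosen loops at each site. Put $p=a(2d)^{-\ell}$ and $c=b^d\ln2$.

Fix an offset $u\in[0,T)$ and let $u_j=u+jT$. *Block $j$* is the time interval $(u_j,u_{j+1}]$, for $0\le j<n$. A *trial* of block $j$ is a jump in this interval that takes the hole into a cube it has not occupied since time $u_j$. Let $\mathcal N_j$ be the number of these trials and $\mathcal N=\sum_j\mathcal N_j$. The density $dQ/dP$ is bounded, so $E_Q\mathcal N<\infty$.

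At trial $i$ the hole enters a cube $B_i$ at a site $x_i$. At that instant let

- $\zeta_i$ be the spins on $B_i\setminus\{x_i\}$,
- $m_i\in[-1,1]$ be their mean value,
- $O_i$ be the spins outside $B_i$.

The spins $\zeta_i$ have not been touched since the start of the block.

The trial *succeeds*, written $\xi_i=1$, if the next $\ell$ jumps form one of the chosen loops at $x_i$. Otherwise $\xi_i=0$. The outcome is decided by the time the hole leaves $B_i$, hence no later than the next trial. Under $P$, success has conditional probability $p$ given the past.

The *skeleton* $\Gamma$ is the trajectory with the shapes of the successful loops erased. All jump times are kept. Let $\Gamma_i$ be the skeleton up to trial $i$. Let $\varpi$ be the list of permutations made by the successful loops, and $\mathcal M$ its length.

Replacing one chosen loop by another changes neither the probability of the trajectory nor the cube occupied at any time. Thus under $P$, given $\Gamma$, the entries of $\varpi$ are independent uniform even permutations. Each rearranges the spins $\zeta_i$ uniformly.

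Let $\eta^f$ be the configuration at the first time $\ge\tau$ at which no successful loop is in progress. On $A$ it agrees with $\rho$ outside the cube occupied at time $\tau$. Given $\Gamma$, it therefore takes at most $e^c$ values. Since hops are invertible, the configuration at a trial is determined by $\Gamma$, $\eta^f$, and the permutations from that trial onward.

**Step 2: The cubes are met in local equilibrium.** Let $q_i$ be the conditional law of $\zeta_i$ under $Q$, given $(\Gamma_i,O_i,m_i)$. Let $\bar q_i$ be the uniform law on arrangements with mean $m_i$, and let $\Delta_i$ be the total variation distance between $q_i$ and $\bar q_i$. For conditioning values that do not occur under $Q$, set $q_i=\bar q_i$.

We claim that for $0<\theta\le\frac12$,

$$
E_Q\sum_i\Delta_i\le\frac{2\mathcal D+c}{p\theta}+\frac{2\theta}{p}\,E_Q\mathcal N .\tag{3.6}
$$

Let $A_i=\{\zeta:q_i(\zeta)>\bar q_i(\zeta)\}$ and $F_i=1_{A_i}(\zeta_i)-\bar q_i(A_i)$. Then $|F_i|\le1$. The mean of $F_i$ is $0$ under $\bar q_i$ and $\Delta_i$ under $q_i$. Two exponential estimates hold:

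$$
E_P\Big[1_A\prod_i(1+\theta F_i)^{\xi_i}\Big]\le e^c,\qquad
E_P\exp\sum_i\big[\theta F_i(p-\xi_i)-\theta^2\big]\le1 .\tag{3.7}
$$

For the first, fix $\Gamma$ and one of the at most $e^c$ values of $\eta^f$. For each list $\varpi$, reconstruct the trajectory backward from $\eta^f$. Dropping the requirement that it start at $\eta$ only adds nonnegative terms.

Now average over the earliest permutation. The factors belonging to later successful trials do not depend on it. Its own $\zeta_i$ is uniformly rearranged, with $O_i$ and $m_i$ fixed, so its factor averages to 1. Repeating this for each permutation in turn gives a total of 1.

For the second estimate, $F_i$ is known at trial $i$, and $\xi_i$ is conditionally Bernoulli with parameter $p$. By Hoeffding's lemma the successive products form a supermartingale.

Apply (3.3) to both estimates, use $\ln(1+z)\ge z-z^2$ for $|z|\le\frac12$, and add. This gives

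$$
p\theta\,E_Q\sum_iF_i\le2\mathcal D+c+2\theta^2E_Q\mathcal N ,
$$

which is (3.6).

**Step 3: The cost of restoring the final pattern.** Let $Q_\Gamma$ and $P_\Gamma$ be the laws of the skeleton. By the chain rule,

$$
\mathcal D=\mathrm{KL}(Q_\Gamma\|P_\Gamma)+\mathcal C,\qquad
\mathcal C=E_Q[\mathcal M]\ln a-S(\varpi|\Gamma)\ge0 .\tag{3.8}
$$

We claim that for every block $j$,

$$
\mathcal C+c\ \ge\ E_Q\sum_{i\in\text{block }j}S(q_i),\tag{3.9}
$$

where $S(q_i)$ is the entropy of the distribution $q_i$.

In this step, number the trials of block $j$ by $i=1,2,\dots$. For $i>\mathcal N_j$, set $\Gamma_i=\Gamma$ and give all other variables a fixed dummy value.

Let $V_0$ be the configuration at the first trial of the block. Split $\varpi$ into the list $\varpi^-$ made before that trial and the remainder $\varpi^+$, with lengths $\mathcal M^-$ and $\mathcal M^+$. If the block has no trial, $V_0$ is a dummy and $\varpi^-=\varpi$.

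The variable $V_0$ is a function of $(\Gamma,\eta^f,\varpi^+)$, and also of $(\Gamma_1,\varpi^-)$. Therefore

$$
\begin{aligned}
S(\varpi|\Gamma)&\le S(V_0,\varpi^+|\Gamma)+S(\varpi^-|V_0,\Gamma_1)\\
&\le\big(c+E_Q[\mathcal M^+]\ln a\big)+\big(E_Q[\mathcal M^-]\ln a-S(V_0|\Gamma_1)\big).
\end{aligned}
$$

Thus $\mathcal C+c\ge S(V_0|\Gamma_1)$.

For $i\ge1$, let $V_i$ be the spins at trial $i$ in all cubes not occupied since time $u_j$. The pair $(\zeta_i,V_i)$ is a function of $(V_{i-1},\Gamma_i)$, and $V_i$ is a function of $(O_i,\Gamma_i)$. With the convention $\Gamma_0=\Gamma_1$,

$$
S(V_{i-1}|\Gamma_{i-1})\ge S(\zeta_i,V_i|\Gamma_i)\ge S(V_i|\Gamma_i)+S(\zeta_i|\Gamma_i,O_i,m_i).
$$

Summing over $i$ proves (3.9).

**Step 4: Energy and entropy of one cube.** Let $w(\zeta_i)$ be half the number of parallel bonds inside $B_i\setminus\{x_i\}$. The cubes tried in one block are distinct, and are untouched until tried. Hence

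$$
W(\eta_{u_j})\ge\sum_{i\in\text{block }j}w(\zeta_i).\tag{3.10}
$$

Under $\bar q_i$, the product of two distinct spins has mean at least $m_i^2-1/(b^d-2)$. The number of inner bonds is $db^d(1-O(1/b))$. The entropy of a single spin of mean $m$ is at least $(1-m^2)\ln2$, so

$$
S(\bar q_i)\ge(b^d-1)(1-m_i^2)\ln2-\ln b^d .
$$

We can therefore fix $b$ so large that

$$
E_{\bar q_i}w\ge\varepsilon b^d\big(1+m_i^2-\tfrac\delta2\big),\qquad
S(\bar q_i)\ge b^d\ln2\,\big(1-m_i^2-\tfrac\delta2\big).
$$

Replacing $\bar q_i$ by $q_i$ lowers the first quantity by at most $db^d\Delta_i$. It lowers the second by

$$
\mathrm{KL}(q_i\|\bar q_i)\le\sum_{\zeta\in A_i}\frac{q_i(\zeta)}{\bar q_i(\zeta)}\big(q_i(\zeta)-\bar q_i(\zeta)\big)\le2^{b^d}\Delta_i .
$$

By hypothesis $\varepsilon JT\ge\ln2/(n+1)$. In the following combination the coefficient of $m_i^2$ is therefore nonnegative, and we obtain

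$$
JT\,E_{q_i}w+\frac{S(q_i)}{n+1}\ \ge\ \nu b^d\Big(1-\frac\delta2-C_1\Delta_i\Big),\tag{3.11}
$$

with $C_1=C_1(b,d)$. In physical terms, a cube that saves entropy by polarizing along $z$ pays at least as much in exchange energy.

**Step 5: Reduction to the range.** Sum (3.11) over all trials and take the expectation under $Q$. Use (3.9) and (3.10) on the left. Use (3.6) on the right, with $\theta$ so small that $2C_1\theta/p\le\delta/2$. The result is

$$
\mathcal C+c+JT\sum_jE_QW(\eta_{u_j})\ \ge\ (1-\delta)\nu b^d\,E_Q\mathcal N-C_2\nu(\mathcal D+1),\tag{3.12}
$$

with $C_2=C_2(\delta,d)$.

The number $\mathcal N$ depends only on the skeleton. The hole visits at most $b^d(\mathcal N_j+1)$ sites during $[u_j,u_{j+1}]$. Under $P$ these $n$ range sizes are independent copies of $R_T$. Hence (3.3) gives

$$
\mathrm{KL}(Q_\Gamma\|P_\Gamma)+(1-\delta)\nu b^dE_Q\mathcal N\ \ge\ -n\ln E\,e^{-(1-\delta)\nu R_T}-n\nu b^d .
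$$

Combining this with (3.8) and (3.12),

$$
\mathcal D+JT\sum_jE_QW(\eta_{u_j})\ \ge\ -n\ln E\,e^{-(1-\delta)\nu R_T}-C_2\nu(\mathcal D+1)-c-n\nu b^d .
$$

Neither $Q$ nor the right side depends on the offset $u$. Averaging over $u\in[0,T)$ turns the left side into $\mathcal D+JE_Q\int_0^{nT}W$, which is at most $\ln(1/Y)$ by (3.5). Since also $\mathcal D\le\ln(1/Y)$, (3.4) follows. ∎

*Upper bound in Theorem 2.* Fix $\sigma$, $\delta$ and $n$. Then $\nu=(\sigma+\ln2)/(n+1)$ is constant, while $T\to\infty$ as $J\to0$. By (3.2),

$$
-\ln E\,e^{-(1-\delta)\nu R_T}\ge(1-\delta-o(1))\,\frac{\Phi}{n+1}.
$$

Since $\Phi\to\infty$, Proposition 5 gives

$$
\liminf_{J\to0}\ \inf_{\eta,\rho}\ \frac{\ln(1/Y)}{\Phi}\ \ge\ \frac{n}{n+1}\,\frac{1-\delta}{1+C\nu}.
$$

Let $n\to\infty$, so that $\nu\to0$, and then let $\delta\to0$. ∎

### C. Bottom of the spectrum

The droplet state shows that the bottom of the spectrum is at most $(1+o(1))\omega_*$.

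For the converse, fix $\alpha>0$ and put $T=\alpha/(\varepsilon J)$. Let $n\to\infty$ in (3.4) at fixed $J$, so that eventually $\alpha\le\nu\le2\alpha$. The lower edge of the spectral measure of a configuration $\eta$ is

$$
\omega_\eta=-\lim_{\tau\to\infty}\tau^{-1}\ln K_\tau(\eta,\eta).
$$

We obtain

$$
(1+2C\alpha)\,\omega_\eta\ \ge\ \frac1T\Big[-\ln E\,e^{-(1-\delta)\alpha R_T}-2C\alpha\Big].
$$

By (3.2), the right side is at least $(1-\delta-o(1))\omega_*$, independently of $\eta$. The configurations form a basis, so the same lower bound holds for the whole spectrum. Letting $\alpha\to0$ and then $\delta\to0$ proves the first assertion of Theorem 1. ∎

### D. Lower bound

It remains to bound $\bar G(\tau)$ from below. Take $v=v_\sigma$, with $\Omega,M,r,\varphi$ as in Section II.A, and put $T=\tau/2$. Note that $M\asymp r^d$ and $T\asymp r^{d+2}$. Let

$$
Y_x=E_{\eta^x}\Big[e^{-J\int_0^TW};\ X_s\in\Omega\text{ for }s\le T\Big].
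$$

Translations, combined with spin reversal when necessary, give $\bar G(\tau)=K_\tau(\eta^x,\eta^x)$ for every $x$. A hole that stays in $\Omega$ reaches at most $M2^M$ configurations. The Cauchy–Schwarz inequality therefore yields

$$
\bar G(\tau)=\sum_\eta K_T(\eta^x,\eta)^2\ \ge\ \frac{Y_x^2}{M2^M}.\tag{3.13}
$$

Let $P^\varphi$ be the walk on $\Omega$ that jumps from $x$ to a neighbor $y$ at rate $\varphi(y)/\varphi(x)$. It starts from its reversible law $\varphi^2$, with $\eta_0=\eta^{X_0}$. Its density with respect to the simple walk with the same initial law is

$$
\frac{\varphi(X_T)}{\varphi(X_0)}\exp\Big[-\int_0^T\frac{\Delta\varphi}{\varphi}(X_s)\,ds\Big]
$$

on paths staying in $\Omega$, where $\Delta$ is now the lattice Laplacian. By stationarity the relative entropy is $TD(\varphi)$. Jensen's inequality gives

$$
\max_xY_x\ \ge\ \exp\Big[-TD(\varphi)-J\,E^\varphi\int_0^TW(\eta_s)\,ds\Big].\tag{3.14}
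$$

**Lemma 6.** $\ E^\varphi\int_0^TW(\eta_s)\,ds\le(\varepsilon+o(1))MT$.

Given the lemma, (2.4), (3.13) and (3.14) imply

$$
-\ln\bar G(\tau)\le(1+o(1))\big[\tau U(v_\sigma)+v_\sigma\ln2\big]=(1+o(1))\Phi ,
$$

which completes the proof of Theorem 2.

*Proof of Lemma 6.* Let $\gamma(s)$ be the expected product of the spins at time $s$ on a uniformly chosen ordered pair of adjacent sites of $\Omega\setminus\{X_s\}$. Then

$$
E^\varphi W(\eta_s)\le\varepsilon M\,(1+\gamma(s))+O(r^{d-1}).
$$

It suffices to bound the time average of $\gamma$ from above by $o(1)$.

Trace the two spins back to time 0. The walk is stationary and reversible, so this produces a Markov chain on triples $(x,z,z')$ of distinct sites of $\Omega$. Here $x$ is the hole, moving as under $P^\varphi$, and $z,z'$ are two tagged spins. The chain is reversible with respect to

$$
\pi(x,z,z')=\frac{\varphi(x)^2}{(M-1)(M-2)} .
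$$

Initially $x$ has law $\varphi^2$, and $(z,z')$ is a uniform adjacent pair avoiding $x$. If $g_s$ is the density at time $s$ relative to $\pi$, then

$$
\gamma(s)=\sum\pi\,g_s\,\chi,\qquad \chi=(-1)^z(-1)^{z'} .
$$

We have $g_0\le CM$, so the initial relative entropy is at most $\ln(CM)$. Let $\mathcal E$ be the Dirichlet form of the chain. The relative entropy decreases at the rate $\mathcal E(g_s,\ln g_s)\ge4\mathcal E(\sqrt{g_s})$. Hence

$$
\int_0^\infty\mathcal E(\sqrt{g_s})\,ds\le\ln(CM).\tag{3.15}
$$

Pair the lattice sites into fixed dimers along the first axis, and let $\bar z$ be the partner of $z$. Fix a small $\beta>0$. Call a triple *good* if $x,z,\bar z$ lie in the ball of radius $(1-\beta)r$ and $\bar z\notin\{x,z'\}$. The map $\iota(x,z,z')=(x,\bar z,z')$ is an involution of the good triples. It preserves $\pi$ and reverses the sign of $\chi$.

Triples with $\bar z=z'$ have $\chi=-1$ and can be discarded in an upper bound. The other triples that are not good have total probability at most $C\beta+o(1)$. Indeed, $(x,z)$ is itself a Markov chain, with stationary law $\varphi(x)^2/(M-1)\le C/M^2$. Its law is bounded by a constant times the stationary one at time 0, and hence at all times.

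Using $\iota$ and the Cauchy–Schwarz inequality on the good triples,

$$
\gamma(s)\le C\beta+o(1)+\Big[\sum_{\rm good}\pi\,\big(\sqrt{g_s}-\sqrt{g_s\circ\iota}\,\big)^2\Big]^{1/2}.\tag{3.16}
$$

We bound the last sum by a path comparison [9,14]. Join each good triple to its image in three stages:

1. Move the hole from $x$ to $\bar z$, avoiding $z$ and $z'$.
2. Hop to $z$, which carries the tagged spin to $\bar z$.
3. Return to $x$, avoiding $\bar z$ and $z'$.

Since $d\ge2$, two sites can be avoided by bounded detours. Both legs can thus be taken self-avoiding, of length at most $Cr$, and inside the ball of radius $(1-\beta/2)r$. In that ball $\varphi^2\ge c_\beta/M$, so every transition used has conductance at least $c_\beta/M^3$. On the other hand $\pi\le C/M^3$.

A given transition is used by at most $CM$ good triples, because it determines $z'$ and the dimer containing $z$. The sum in (3.16) is therefore at most $C_\beta\,rM\,\mathcal E(\sqrt{g_s})$. With (3.15),

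$$
\frac1T\int_0^T\gamma(s)\,ds\le C\beta+o(1)+\Big[\frac{C_\beta\,rM\ln(CM)}{T}\Big]^{1/2}.
$$

The quantity in the last bracket is $O(r^{-1}\ln r)$. Letting $\beta\to0$ proves the lemma. ∎

## SUMMARY

For $J_z/t\to0$ we have found the exact exponential rate of the one-hole spectral weight near threshold, on the infinite lattice in every dimension $d\ge2$. The weight below $\omega$ is reduced by a factor of 2 for each site of the smallest droplet that has this energy. At the threshold the droplet contains $N_c\propto(t/J_z)^{d/(d+2)}$ sites. The quasiparticle weight is at most $2^{-(1-o(1))N_c}$, and the weight within $o(\omega_*)$ of the threshold attains this value. A variational calculation in the Ising basis needs $2^{(1+o(1))N_c}$ configurations to approach the threshold on the scale $\omega_*$.

The results have three limits.

- The matching lower bound concerns the total weight in a shrinking window. We have not shown that a single pole carries it.
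- Equation (2.5) is proved only up to $\omega_1$. Above that energy, droplets polarized along $z$ are no longer suppressed in (3.11), and a further argument would be needed.
- The statements are asymptotic and concern the Ising limit. They do not conflict with the cluster data of Ref. [1], which were taken well above the crossover to the droplet regime reported in Ref. [7].
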